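\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Hd}{\mathscr H^2}
\newcommand{\dd}{\,\mathrm d}
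\newcommand{\db}{\partial_{\bar z}}
\newcommand{\tW}{\widetilde W}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The Dirichlet-Pauli operator without symmetry]{Semiclassical spectrum of the Dirichlet-Pauli operator without symmetry or sign condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exponentially small eigenvalues of the Dirichlet-Pauli operator on a smooth planar domain with any number of holes. For a non-negative magnetic field, we show that the $k$-th eigenvalue is given by a min-max problem on a Hardy space, with an optimal relative error $O(kh)$. This extends the known asymptotics for radial fields on an annulus, with its Aharonov-Bohm oscillations, and proves a conjecture of Barbaroux, Le Treust, Raymond and Stockmeyer. For fields that change sign, we find the exact decay rate by means of an obstacle problem, and the sharp asymptotics when its free boundary is regular.
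\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Dirichlet-Pauli operator describes a particle of spin $1/2$ confined to a domain $\Omega\subset\RR^2$ in a perpendicular magnetic field $B$. Its lowest eigenvalues $\lambda_k(h)$ are exponentially small when the semiclassical parameter $h$ tends to $0$. For a positive radial field on an annulus, Lavigne Bon \cite{LB} found their leading term, whose prefactor is periodic in the circulation divided by $h$. That paper predicts similar phenomena without symmetry and with several holes.

We treat these situations here, and we also let $B$ change sign. Informally, when $B\ge0$, we prove that
\[
\lambda_k(h)=(1+O(kh))\inf_{\dim V=k}\ \sup_{F\in V\setminus\{0\}}
\frac{2h\int_{\partial\Omega}|F|^2\varrho\,\partial_n\phi\dd s}{\int_\Omega|F|^2\varrho\,e^{-2\phi/h}\dd x},
\]
where $V$ consists of holomorphic functions, $\phi$ solves $\Delta\phi=B$ and vanishes on $\partial\Omega$, and the weight $\varrho$ carries the circulations. When $B$ changes sign, $-\phi$ is replaced by the solution of an obstacle problem and $\Omega$ by the set where this solution is positive. The prefactor may then contain a power of $h$ determined by a harmonic measure.

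\subsection{Hypotheses and definition of the Dirichlet-Pauli operator}

Let $\Omega\subset\RR^2\simeq\CC$ be bounded, open and connected, with $C^\infty$ boundary. Let $A\in C^\infty(\overline\Omega,\RR^2)$, and suppose that $B=\partial_1A_2-\partial_2A_1$ is positive at some point. We write $\nabla^\perp=(-\partial_2,\partial_1)$ and $\mathbf p=-ih\nabla$.

\subsubsection{The operator}
With Dirichlet conditions on $\partial\Omega$, we consider
\[
\cP_h=\begin{pmatrix}\cL_h^-&0\\0&\cL_h^+\end{pmatrix},\qquad \cL_h^\pm=|\mathbf p-A|^2\pm hB .
\]
The quadratic form of $\cL_h^-$ on $H^1_0(\Omega)$ is $\|\Pi_Au\|^2$, where $\Pi_A=-2ih\db-(A_1+iA_2)$.

\begin{notation}
We denote by $(\lambda_k(h))_{k\ge1}$ the eigenvalues of $\cL_h^-$, in non-decreasing order and with multiplicity, and by $\mu_0$ the first Dirichlet eigenvalue of $-\Delta$ on $\Omega$.
\end{notation}

If $B\ge0$, then $\cL^+_h\ge\mu_0h^2$, so the eigenvalues studied below are the lowest ones of $\cP_h$. In general, complex conjugation turns $\cL_h^+$ into the operator $\cL_h^-$ of the potential $-A$.

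\subsubsection{Scalar potential}
By the theory of the obstacle problem \cite[Chapter 1]{Fr}, there is a unique $W\in H^1_0(\Omega)\cap\bigcap_{p<\infty}W^{2,p}(\Omega)\subset C^1(\overline\Omega)$ such that, almost everywhere,
\begin{equation}\label{eq.obstacle}
W\ge0,\qquad \Delta W+B\le0,\qquad W\,(\Delta W+B)=0 .
\end{equation}
We set
\[
S=\max W>0,\qquad D=\{x\in\Omega:W(x)>0\},\qquad \cZ=\{W=S\}.
\]

\begin{assumption}\label{hyp}
The set $D$ is a connected domain with $C^\infty$ boundary, and each component of $\partial D$ is of one of two types:
\begin{itemize}
\item a \emph{wall}, that is, a component of $\partial\Omega$ on which $\nabla W\neq0$;
\item a \emph{free curve}, that is, a closed curve in $\Omega$ on which $B<0$.
\end{itemize}
\end{assumption}

\begin{remark}
If $B\ge0$, then $W=-\phi$, $D=\Omega$ and $S=-\phi_{\min}$. By Hopf's lemma, \emph{Assumption \ref{hyp} then always holds}, with no free curve. Any arrangement of walls and free curves can occur for other fields. Indeed, choose $W>0$ on a smooth domain $D$, vanishing exactly to first order on the intended walls and to second order on the other curves. Enlarge $D$ slightly across the latter and extend $B=-\Delta W$ by negative values.
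\end{remark}

\subsubsection{Hardy spaces}
For a smooth bounded domain $\cO$, let $\cA(\cO)$ be the space of holomorphic functions that are smooth up to $\partial\cO$, and $\Hd(\cO)$ its closure in $L^2(\partial\cO)$. Elements of $\Hd(\cO)$ are identified with their Cauchy integrals.

Under Assumption \ref{hyp}, let $\Gamma_0$ be the outer component of $\partial D$ and $\Gamma_1,\dots,\Gamma_n$ the other ones, oriented counterclockwise. For $j\geq1$, fix a point $a_j$ in the hole bounded by $\Gamma_j$. For $\gamma\in\RR^n$, set
\[
\varrho_\gamma(z)=\prod_{j=1}^n|z-a_j|^{2\gamma_j},\qquad
c_j=-\frac1{2\pi}\oint_{\Gamma_j}(A+\nabla^\perp W)\cdot\mathrm dx,\qquad c=(c_1,\dots,c_n).
\]
We define weights on $\partial D$ by
\[
w=2|\nabla W|,\ \ w_h=hw\ \text{ on walls};\qquad w=\sqrt{|B|/\pi},\ \ w_h=h^{3/2}w\ \text{ on free curves}.
\]

\begin{definition}
The effective eigenvalues are
\begin{equation}\label{eq.eff}
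\Lambda_k(h)=\inf_{\substack{V\subset\Hd(D)\\ \dim V=k}}\ \sup_{F\in V\setminus\{0\}}
\frac{\int_{\partial D}|F|^2\varrho_{c/h}\,w_h\dd s}{\int_D|F|^2\varrho_{c/h}\,e^{2W/h}\dd x}.
\end{equation}
\end{definition}
Multiplying $F$ by integer powers of the $z-a_j$ shows that only the class of $c/h$ modulo $\ZZ^n$ matters.

\subsection{Results and discussions}

The closest earlier results are the following.
\begin{enumerate}
\item For $B>0$, Helffer and Sundqvist \cite{HS1,HS2}, after Ekholm, Kova\v r\'ik and Portmann \cite{EKP}, proved that $h\ln\lambda_1(h)\to2\phi_{\min}$.
\item For $B>0$, $\Omega$ simply connected and $\phi$ with a unique, non-degenerate minimum, Barbaroux, Le Treust, Raymond and Stockmeyer \cite{BLRS} placed $h^{k-1}e^{-2\phi_{\min}/h}\lambda_k(h)$ asymptotically between two constants $\theta_0C_{\sup}(k)$ and $C_{\sup}(k)$. They conjectured that one can take $\theta_0=1$. They later obtained the analogous one-term asymptotics for the Dirac bag model \cite{Bag}, where the Pauli case is listed as open.
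\item Sharp asymptotics are known under rotational symmetry: see \cite{BLRS,BW,KM} for the disc, \cite{HKN} for the disc with a flux line, and \cite{LB} for the annulus. The result of \cite{LB} has a relative error $o(1)$, for fixed $k$.
\item For fields that change sign, Helffer, Kova\v r\'ik and Sundqvist \cite{HKS} bounded the decay rate of $\lambda_1(h)$ and left its value open in general. They suggested looking for a subdomain on which the scalar potential satisfies an overdetermined boundary condition; the set $D$ plays this role. On compact Riemann surfaces, Hitrik, Sj\"ostrand and Vogel \cite{HSV} used a double obstacle problem to count the exponentially small singular values of $\bar\partial$.
\end{enumerate}

Our main theorem makes no hypothesis on the set $\cZ$. Let
\[
\eps_k(h)=\begin{cases}kh&\text{if there is no free curve (for instance if $B\ge0$)},\\ (k+|\ln h|)\sqrt h\,|\ln h|&\text{otherwise.}\end{cases}
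\]

\begin{theorem}\label{thm.main}
Under Assumption \ref{hyp}, there exist $C,\eps_0,h_0>0$ such that, for all $h\in\,]0,h_0]$ and all $k\geq1$ with $\eps_k(h)\le\eps_0$,
\[
\left|\frac{\lambda_k(h)}{\Lambda_k(h)}-1\right|\le C\eps_k(h).
\]
\end{theorem}

To make this explicit, let $\omega$ be the harmonic function on $D$ equal to $1$ on free curves and to $0$ on walls. We set
\[
\beta_j=\frac1{8\pi}\oint_{\Gamma_j}\nabla^\perp\omega\cdot\mathrm dx,\qquad \gamma(h)=\frac ch+\beta\ln h,\qquad
\cN_\gamma(F)^2=\int_{\partial D}|F|^2\varrho_\gamma\,w\dd s .
\]
Without free curves, $\omega=0$ and $\gamma(h)=c/h$.

\begin{theorem}\label{thm.explicit}
Suppose that Assumption \ref{hyp} holds and that $\omega$ takes a single value $\omega_0$ on $\cZ$. (The latter is automatic if $B\ge0$ or if $\cZ$ is a point.) Fix $k\ge1$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\cZ$ is a finite union of disjoint smooth closed curves on which $B>0$, then
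\[
\lambda_k(h)=\alpha_k(\gamma(h))\,h^{(1+\omega_0)/2}\,e^{-2S/h}\,(1+O(\mathsf r(h))),
\]
where
\[
\alpha_k(\gamma)=\inf_{\substack{V\subset\Hd(D)\\ \dim V=k}}\ \sup_{F\in V\setminus\{0\}}\frac{\cN_\gamma(F)^2}{\sqrt\pi\int_{\cZ}|F|^2\varrho_\gamma B^{-1/2}\dd s}.
\]
\item Suppose that $\cZ=\{z_1,\dots,z_N\}$ and that each $H_l=-\operatorname{Hess}W(z_l)$ is positive definite. Write $k=qN+i$ with $1\le i\le N$. Then
\[
\lambda_k(h)=\alpha_k(\gamma(h))\,h^{-q+\omega_0/2}\,e^{-2S/h}\,(1+O(\mathsf r(h))),
\]
where
\[
\alpha_k(\gamma)=\inf_{\substack{V\subset\Hd_q\\ \dim V=i}}\ \sup_{F\in V\setminus\{0\}}\frac{\cN_\gamma(F)^2}{\sum_l b_{q,l}\,\varrho_\gamma(z_l)\,|F^{(q)}(z_l)/q!|^2}.
\]
Here $\Hd_q$ consists of the $F\in\Hd(D)$ vanishing to order at least $q$ at every $z_l$, and $b_{q,l}$ is the minimum of $\int_{\CC}|P(y)|^2e^{-H_l(y,y)}\dd y$ over monic polynomials $P$ of degree $q$.
\end{enumerate}
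In both cases $\alpha_k$ is positive, continuous and $\ZZ^n$-periodic. Without free curves, $\mathsf r(h)=h$ in {\rm(i)} and $\mathsf r(h)=\sqrt h$ in {\rm(ii)}. Otherwise $\mathsf r(h)=\sqrt h\,|\ln h|^2$.
\end{theorem}

The decay rate requires no regularity of $D$.

\begin{theorem}\label{thm.rate}
Without Assumption \ref{hyp}, we have $\lambda_1(h)\ge\mu_0h^2e^{-2S/h}$ for all $h>0$ and, for every $k\geq1$,
\[
\lim_{h\to0}h\ln\lambda_k(h)=-2S .
\]
\end{theorem}

Applied to $A$ and to $-A$, this gives the decay rate for $\cP_h$, and so answers the question of \cite{HKS} for smooth data. We do not obtain the prefactor when $D$ is disconnected, or when the free boundary is singular or meets $\partial\Omega$.

\begin{remark}[The annulus]
Let $B>0$ be radial on $\{\rho_1<|z|<\rho_2\}$, and take $a_1=0$. Then $\cZ$ is a circle $\{|z|=r_{\min}\}$, and the monomials $z^m$ diagonalize both forms in Theorem \ref{thm.explicit}(i). Hence $\alpha_k(\gamma)$ is the $k$-th smallest of the numbers
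\[
2\sqrt{\frac{B(r_{\min})}\pi}\ \sum_{l=1,2}\partial_n\phi(\rho_l)\Big(\frac{\rho_l}{r_{\min}}\Big)^{2(m+\gamma)+1},\qquad m\in\ZZ .
\]
This is the main theorem of \cite{LB}, with $O(h)$ in place of $o(1)$, and $c_1$ is the constant $c_0$ of that paper. With the counterclockwise orientation we find $m+c_0/h$ where \cite{LB} prints $m-c_0/h$. Our sign can be read directly from the gauge $A=(\phi'(r)-c_0/r)e_s$, where $e_s$ is the angular unit vector.
\end{remark}

\begin{remark}[One well]
If $B>0$, $n=0$ and $N=1$, the constant $\alpha_k$ in (ii) is exactly $C_{\sup}(k)$. This proves the conjecture of \cite{BLRS} for smooth domains. If $N=1$ and $n\ge1$, Proposition \ref{prop.AB} shows that $\alpha_1$ is never constant, so the Aharonov-Bohm effect is present in the leading term.
\end{remark}

\begin{remark}[Optimality of $O(kh)$]
On the unit disc with $B=2$, we have $W=(1-|z|^2)/2$. Taking $A=-\nabla^\perp W$, the functions $u_m=2\sinh(W/h)z^m$ are orthogonal for both quadratic forms, and
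\[
\|\Pi_Au_m\|^2=4\pi\int_0^1x^{m+1}e^{-(1-x)/h}\dd x=4\pi h\big(1-(m+1)h+O(h^2)\big).
\]
The numerator of \eqref{eq.eff} at $z^m$ is $4\pi h$, and the denominator is $\|u_m\|^2(1+O(h^\infty))$. Testing on $u_0,\dots,u_{k-1}$ gives $\lambda_k\le\Lambda_k\,(1-kh+O_k(h^2))$.
\end{remark}

The proof is organized as follows.
\begin{enumerate}[label=\roman*.]
\item Section \ref{sec.gauge} reduces $\Pi_A$ to $\db$ near $D$. Section \ref{sec.red} states the key Proposition \ref{prop.key}, from which Section \ref{sec.thm} derives the theorems.
\item Section \ref{sec.ell} contains a global lower bound and a three-curves inequality with leading constant $1$. The first combines the argument of \cite{EKP,HS1} with a change of weight, as in \cite{HSV}.
\item The upper bound of Section \ref{sec.up} multiplies a holomorphic function by an optimal boundary profile. This idea, and the use of a Hardy space weighted by $\partial_n\phi$, come from \cite{BLRS}.
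\item The lower bound of Section \ref{sec.low} is the main new step. Instead of approximating eigenfunctions, we solve a dual $\db$-equation with minimal boundary norm. We control the growth of its solution by polynomial interpolation, in the spirit of the theory of $n$-widths \cite{FM}.
\end{enumerate}

\section{Choice of coordinates and gauge}\label{sec.gauge}

Unless otherwise stated, Assumption \ref{hyp} is in force and $h$ is small. Constants $C$ are independent of $h$ and $k$. We write $\varrho=\varrho_\gamma$, where $\gamma\in[0,1[^n$ and $c/h-\gamma\in\ZZ^n$. Thus $\varrho^{\pm1}$ is uniformly bounded and $\ln\varrho$ is harmonic near $\overline D$.

\subsection{Collars}
Since $-\Delta W=B$ in $D$ and $W=0$ on $\partial D$, the restriction of $W$ to $\overline D$ is smooth. We define a function $\zeta$ with $\nabla\zeta\ne0$ near each $\Gamma_j$.

Near a wall, we take $\zeta=W$. On a free curve, $\nabla W=0$ because $W$ is $C^1$ and non-negative. Let $t$ be the signed distance to the curve, positive in $D$. Then $W=t^2\mathsf q/2$ on the side of $D$, with $\mathsf q$ smooth and equal to $|B|$ on the curve. We extend $\mathsf q$ smoothly and take $\zeta=t\sqrt{\mathsf q}$.

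Let $\delta=\sqrt h\,|\ln h|$ and
\[
(V_j(\tau),\,\tau_j,\,Z_j)=\begin{cases}(\tau,\ 0,\ h/2)&\text{if $\Gamma_j$ is a wall},\\ (\tau^2/2,\ -\delta,\ \sqrt{\pi h})&\text{if $\Gamma_j$ is free.}\end{cases}
\]
For a small fixed $d>0$, the collar $\cC_j=\{\tau_j\le\zeta\le d\}$ along $\Gamma_j$ is foliated by the curves $\Gamma_j(\tau)=\{\zeta=\tau\}$. We take $d$ so small that the collars are disjoint and stay away from the $a_j$ and from the compact set
\[
K=\{W\ge S/2\}.
\]
One more smallness condition on $d$, independent of $h$, appears in Lemma \ref{lem.three}.

\begin{notation}
Let $U\subset\Omega$ be the domain obtained by adding to $D$ the strips $\{-\delta<\zeta\le0\}$ along the free curves. Thus $\partial U=\bigcup_j\Gamma_j(\tau_j)$. We set $\tW=W$ on $D$ and $\tW=V_j(\zeta)$ on $\cC_j$, and we extend the boundary weight by
\begin{equation}\label{eq.wh}
w_h=h^2|\nabla\zeta|/Z_j\quad\text{on }\cC_j .
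\end{equation}
Let $D^\circ=D\setminus\bigcup_j\cC_j$ and $\kappa=\min(S/2,\inf_{D^\circ}W)>0$. Finally, let $(\ell,L_0)=(h,1)$ if there is no free curve and $(\ell,L_0)=(\delta,|\ln h|)$ otherwise, and put $\eps=(k+L_0)\ell$.
\end{notation}

We have $h\le\eps_k(h)\le\eps\le2\eps_k(h)$ and
\begin{equation}\label{eq.size}
C^{-1}he^{-L_0}\le w_h\le Ch,\qquad w_h\ge C^{-1}h^{3/2}.
\end{equation}

\begin{lemma}\label{lem.1D}
If $b\ge1$ and $b\ell\le1$, then
\[
\widetilde Z_j:=\int_{\tau_j}^de^{-2V_j/h}\dd\tau=Z_j(1+O(h)),\qquad
\int_{\tau_j}^de^{-2V_j/h}\big(e^{b(\tau-\tau_j)}-1\big)\dd\tau\le Cb\ell Z_j .
\]
\end{lemma}

\begin{proof}
The first formula holds because $e^{-\delta^2/h}=O(h^\infty)$. The integral of $e^{-2V_j/h+b(\tau-\tau_j)}$ is at most $Z_j/(1-bh/2)$ for a wall, and at most $Z_je^{b\delta+b^2h/4}$ for a free curve. Subtracting $\widetilde Z_j$ gives the second one.
\end{proof}

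\subsection{The gauge}

\begin{proposition}\label{prop.gauge}
There are smooth functions $\Theta$ and $\cE$ on $\overline U$, with $|\Theta|=1$, $\cE=0$ on $D$ and $\sup|\cE|=O(h^\infty)$, such that for $v\in H^1(U)$
\begin{equation}\label{eq.gauge}
\Pi_A\big(\Theta\varrho^{1/2}e^{\tW/h}v\big)=\Theta\varrho^{1/2}e^{\tW/h}\,(-2ih\db-\cE)v .
\end{equation}
\end{proposition}

\begin{proof}
The field $A+\nabla^\perp\tW+\sum_jc_j\nabla^\perp\ln|z-a_j|$ does not depend on $h$. On $\overline D$ its curl and its periods vanish, so it equals $\nabla\varphi$ with $\varphi\in C^\infty(\overline D)$. Extend $\varphi$ smoothly, and let $E$ be the difference between this field and $\nabla\varphi$. Being smooth and zero on $D$, it is $O(\delta^\infty)=O(h^\infty)$ on $U$.

With $m_j=c_j/h-\gamma_j\in\ZZ$, we get
\[
A=-\nabla^\perp\big(\tW+\tfrac h2\ln\varrho\big)+\nabla\Big(\varphi-h\sum_jm_j\arg(z-a_j)\Big)+E .
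\]
The function $\Theta=\exp\big(i\varphi/h-i\sum_jm_j\arg(z-a_j)\big)$ is single-valued, and conjugation by $\Theta$ removes the gradient term. For real $g$ and any vector potential $A'$, we have
\begin{equation}\label{eq.conj}
\Pi_{A'}\,e^{g/h}=e^{g/h}\,\Pi_{A'+\nabla^\perp g}.
\end{equation}
Taking $g=\tW+\frac h2\ln\varrho$ gives \eqref{eq.gauge} with $\cE=E_1+iE_2$.
\end{proof}

\section{Reduction to a restriction operator}\label{sec.red}

We use two classical facts on a smooth bounded domain $\cO$. The first is the description of the orthogonal complement of the Hardy space \cite[Chapter 4]{Bell}: for $G\in L^2(\partial\cO)$,
\begin{equation}\label{eq.annih}
\oint_{\partial\cO}FG\dd z=0\ \text{ for all }F\in\Hd(\cO)\quad\Longleftrightarrow\quad G\in\Hd(\cO).
\end{equation}
The second is the bound
\begin{equation}\label{eq.emb}
\|F\|_{L^2(D)}\le C\|F\|_{L^2(\partial D)},\qquad F\in\Hd(D).
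\end{equation}
It follows from Green's formula applied to the subharmonic function $|F|^2$ and to the solution $T\le0$ of $\Delta T=1$, $T|_{\partial D}=0$.

\begin{definition}
For $\cO\in\{D,U\}$, we equip $\Hd(\cO)$ with the norm given by $\|F\|_{\partial\cO}^2=\int_{\partial\cO}|F|^2\varrho\,w_h\dd s$. Let $\mathrm d\mu=\mathbf 1_K\,\varrho\,e^{2W/h}\dd x$. The restriction $R_\cO:\Hd(\cO)\to L^2(\mu)$ is injective and, by Montel's theorem, compact. We denote its singular values by $\sigma_1(\cO)\ge\sigma_2(\cO)\ge\dots>0$.
\end{definition}

\begin{lemma}\label{lem.rough}
For every $t>0$ there is $C_t\ge1$ such that $\sigma_k(\cO)^2\ge C_t^{-k}e^{(2S-t)/h}$ for all $k$. In particular, if $\eps_0$ is small enough and $\eps_k(h)\le\eps_0$, then
\begin{equation}\label{eq.rough}
e^{S/h}\le e^{(2S-2\kappa)/h}\le e^{-\kappa/h}\,\sigma_k(\cO)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Choose a disc in $K$, of center $z_0$ and radius $r$, on which $2W\ge2S-t$. For $F=\sum_{m<k}f_m(z-z_0)^m$, the integral of $|F|^2$ over this disc is $\sum_m\pi r^{2m+2}|f_m|^2/(m+1)$, while $\|F\|^2_{\partial\cO}\le C^k\sum_m|f_m|^2$. The max-min principle gives the first claim. For the second, take $t=\kappa/2$ and use $kh\le\eps_0$.
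\end{proof}

The next proposition is proved in Sections \ref{sec.up} and \ref{sec.low}.

\begin{proposition}\label{prop.key}
If $\eps_0$ is small enough and $\eps_k(h)\le\eps_0$, then
\begin{enumerate}
\item $\lambda_k(h)\le(1+C\eps)\,\sigma_k(U)^{-2}$ and $\sigma_k(U)\le(1+C\eps)\,\sigma_k(D)$;
\item $\lambda_k(h)\ge(1-C\eps)\,\sigma_k(U)^{-2}$ and $\sigma_k(D)\le(1+C\eps)\,\sigma_k(U)$.
\end{enumerate}
\end{proposition}

\section{Proof of the theorems}\label{sec.thm}

In this section we admit Proposition \ref{prop.key}, as well as Lemma \ref{lem.apriori} below.

\begin{proof}[Proof of Theorem \ref{thm.main}]
By \eqref{eq.emb} and \eqref{eq.size},
\[
0\le\int_D|F|^2\varrho\,e^{2W/h}\dd x-\|R_DF\|^2\le Ch^{-3/2}e^{S/h}\|F\|_{\partial D}^2 .
\]
The max-min principle and \eqref{eq.rough} give $\sigma_k(D)^2\le\Lambda_k(h)^{-1}\le(1+Ch)\sigma_k(D)^2$. Proposition \ref{prop.key} concludes the proof.
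\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.rate}]
Lemma \ref{lem.apriori} and $W\le S$ give the lower bound.

The function $W$ is smooth on $D$. By Sard's theorem, it has arbitrarily small regular values $t\in\,]0,S[$. Let $\Omega_t$ be a component of $\{W>t\}$ that meets $\cZ$. It is a smooth domain with closure in $D$, and $W-t$ solves \eqref{eq.obstacle} on it. Hence $\Omega_t$ satisfies Assumption \ref{hyp}, with walls only. By domain monotonicity, and by Proposition \ref{prop.key}(1) and Lemma \ref{lem.rough} applied to $\Omega_t$, we get $\limsup h\ln\lambda_k(h)\le-2(S-t)$. We then let $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.explicit}]
Here $k$ is fixed and constants may depend on it. Periodicity of $\alpha_k$ is seen as for $\Lambda_k$. Continuity follows from $\varrho_\gamma/\varrho_{\gamma'}=e^{O(|\gamma-\gamma'|)}$. The forms in the denominators are bounded, and have infinite rank in (i) and rank $N$ in (ii). Hence $0<\alpha_k<\infty$.

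\smallskip
\emph{Step 1: removing the powers of $h$ from the weight.} By the choice of $\beta$, we can write $\omega=4\sum_j\beta_j\ln|z-a_j|+4\operatorname{Re}G_\omega$ with $G_\omega\in\cA(D)$. Therefore
\[
|F|^2\varrho_{c/h}\,h^{\omega/2}=|Fe^{G_\omega\ln h}|^2\varrho_{\gamma(h)} .
\]
Since $w_h=h^{1+\omega/2}w$ on $\partial D$, this change of function gives
\begin{equation}\label{eq.mk}
\Lambda_k(h)=h^{1+\omega_0/2}e^{-2S/h}/\widetilde{\mathsf m}_k ,
\end{equation}
where $\widetilde{\mathsf m}_k$ is the $k$-th max-min value of
\[
\cN_\gamma(F)^{-2}\int_D|F|^2\varrho_\gamma\,h^{(\omega_0-\omega)/2}e^{2(W-S)/h}\dd x .
\]
In this proof, $\gamma\in[0,1[^n$ is the representative of $\gamma(h)$. Let $\mathsf m_k$ be the same max-min value without the factor $h^{(\omega_0-\omega)/2}$. The two agree if there is no free curve.

In case (i), the Hessian of $W$ on $\cZ$ annihilates the tangent and has trace $-B$. So in both cases $S-W\ge C^{-1}\dist(\cdot,\cZ)^2$ on $D$. Where $\dist(\cdot,\cZ)\le\delta$, the omitted factor is $1+O(\delta|\ln h|)$. Elsewhere it is at most $h^{-1/2}$, and $e^{2(W-S)/h}=O(h^\infty)$. By \eqref{eq.emb},
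\begin{equation}\label{eq.mk2}
\widetilde{\mathsf m}_k=\big(1+O(\sqrt h\,|\ln h|^2)\big)\mathsf m_k+O(h^\infty).
\end{equation}

\emph{Step 2: case {\rm(i)}.} By Cauchy's formula, each derivative of $F$ near $\cZ$ is $O(\cN_\gamma(F))$. Laplace's method in the variable normal to $\cZ$ gives
\[
\int_D|F|^2\varrho_\gamma e^{2(W-S)/h}\dd x=\sqrt{\pi h}\int_\cZ|F|^2\varrho_\gamma B^{-1/2}\dd s+O(h^{3/2})\,\cN_\gamma(F)^2 .
\]
Hence $\mathsf m_k=\sqrt h\,\alpha_k(\gamma)^{-1}(1+O(h))$.

\smallskip
\emph{Step 3: case {\rm(ii)}.} Let $T_l$ be the Taylor polynomial of degree $q$ of $F$ at $z_l$. Near $z_l$, we have $|F-T_l|\le C|z-z_l|^{q+1}\cN_\gamma(F)$. Rescale by $z=z_l+\sqrt h\,y$ and use the equivalence of norms on polynomials of degree at most $q$. We find that $\big(\int_D|F|^2\varrho_\gamma e^{2(W-S)/h}\big)^{1/2}$ equals
\[
\sqrt h\,(1+O(\sqrt h))\Big(\sum_l\varrho_\gamma(z_l)\int_\CC|T_l(z_l+\sqrt hy)|^2e^{-H_l(y,y)}\dd y\Big)^{1/2}+O(h^{1+q/2})\,\cN_\gamma(F).
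\]
The square root of the sum is $|X\Delta_hYF|$, for the following maps, whose blocks are indexed by $0\le m\le q$.
\begin{itemize}
\item $Y$ sends $F$ to the vectors $(F^{(m)}(z_l)/m!)_l\in\CC^N$. It vanishes on $\Hd_{q+1}$. On the $\cN_\gamma$-orthogonal sum $\bigoplus_{m\le q}(\Hd_m\ominus\Hd_{m+1})$ it is block lower triangular. Its diagonal blocks $Y_m$ are invertible, by Hermite interpolation.
\item $\Delta_h$ multiplies the $m$-th block by $h^{m/2}$.
\item $X$ passes from the monomials to the orthonormal polynomials of the weights $\varrho_\gamma(z_l)e^{-H_l(y,y)}$. It is block upper triangular, with diagonal blocks $X_m=\operatorname{diag}_l\sqrt{\varrho_\gamma(z_l)b_{m,l}}$.
\end{itemize}
The matrices $X^{\pm1}$ and $Y^{\pm1}$ are bounded uniformly in $\gamma$. By Lemma \ref{lem.graded}, the $(qN+i)$-th singular value of $X\Delta_hY$ is $h^{q/2}(1+O(\sqrt h))$ times the $i$-th singular value of $X_qY_q$. The latter is $\alpha_k(\gamma)^{-1/2}$. Hence $\mathsf m_k=h^{q+1}\alpha_k(\gamma)^{-1}(1+O(\sqrt h))$.

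\smallskip
In both cases, Theorem \ref{thm.main}, \eqref{eq.mk} and \eqref{eq.mk2} give the result.
\end{proof}

\section{Elliptic estimates}\label{sec.ell}

\subsection{A global estimate}

\begin{lemma}\label{lem.apriori}
Without Assumption \ref{hyp}, for all $h>0$ and $u\in H^1_0(\Omega)$,
\[
\|\Pi_Au\|^2\ge\mu_0h^2\,\|e^{-W/h}u\|^2 .
\]
\end{lemma}

\begin{proof}
Let $\hat u=e^{-W/h}u$ and $\hat A=A+\nabla^\perp W$. Then $\hat A\in W^{1,p}(\Omega)$ for every finite $p$, and its curl is $\hat B=B+\Delta W\le0$. The identity
\[
\|\Pi_{\hat A}\hat u\|^2=\|(\mathbf p-\hat A)\hat u\|^2-h\int_\Omega\hat B|\hat u|^2
\]
extends to such potentials by approximation. By \eqref{eq.conj}, $W\ge0$ and the diamagnetic inequality,
\[
\|\Pi_Au\|^2=\|e^{W/h}\Pi_{\hat A}\hat u\|^2\ge\|(\mathbf p-\hat A)\hat u\|^2\ge h^2\big\|\nabla|\hat u|\big\|^2\ge\mu_0h^2\|\hat u\|^2.\qedhere
\]
\end{proof}

\subsection{A three-curves inequality}

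\begin{lemma}\label{lem.three}
Let $g$ be smooth on $\cC_j$ and holomorphic in its interior. For either choice of sign, let
\[
I(\tau)=\int_{\Gamma_j(\tau)}|g|^2(\varrho\,w_h)^{\pm1}\dd s .
\]
Suppose that $I(\tau_j)\le M$ and $I(d)\le e^LM$, with $L\ge1$. Then, for $\tau_j\le\tau\le d$,
\[
I(\tau)\le I(\tau_j)+\big(e^{CL(\tau-\tau_j)}-1\big)M .
\]
\end{lemma}

\begin{proof}
By homogeneity and \eqref{eq.wh}, we may replace $w_h^{\pm1}$ by $a=|\nabla\zeta|^{\pm1}$.

\smallskip
\emph{Step 1.} Let $P\ge0$ be smooth and subharmonic on $\cC_j$. Let $J(\tau)=\int_{\Gamma_j(\tau)}aP\dd s$, and suppose that $J(\tau_j)\le M$ and $J(d)\le M$. We claim that
\begin{equation}\label{eq.step1}
J(\tau)\le J(\tau_j)+C(\tau-\tau_j)M .
\end{equation}
Put $b=a/|\nabla\zeta|$. For $0\le\eta\in C_c^\infty(]\tau_j,d[)$, subharmonicity and the coarea formula give
\[
0\le\int P\,\Delta\big(b\,\eta(\zeta)\big)\dd x=\int(J\eta''+J_1\eta'+J_2\eta)\dd\tau,
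\]
where
\[
J_1=\int_{\Gamma_j(\tau)}P\,\frac{2\nabla b\cdot\nabla\zeta+b\Delta\zeta}{|\nabla\zeta|}\dd s,\qquad J_2=\int_{\Gamma_j(\tau)}P\,\frac{\Delta b}{|\nabla\zeta|}\dd s .
\]
We have $|J_1|,|J_2|\le C_1J$, with $C_1$ depending only on $\zeta$ near $\Gamma_j$. We require $d\le1/2$ and $16C_1d\le1$, and we take $h$ so small that $\delta\le d$.

The inequality above says that $J+\Psi$ is convex, where
\[
\Psi(\tau)=\int_{\tau_j}^\tau\big((\tau-\tau')J_2(\tau')-J_1(\tau')\big)\dd\tau',\qquad|\Psi(\tau)|\le2C_1(\tau-\tau_j)\max J .
\]
With $x=(\tau-\tau_j)/(d-\tau_j)$, it follows that
\[
J(\tau)\le(1-x)J(\tau_j)+xJ(d)+4C_1(\tau-\tau_j)\max J .
\]
Since $4C_1(d-\tau_j)\le1/2$, we get $\max J\le2M$, and then \eqref{eq.step1}.

\smallskip
\emph{Step 2.} Let $\theta(\tau)=(1-e^{-C_2(\tau-\tau_j)})/(1-e^{-C_2d})$. For a large fixed $C_2$,
\[
\Delta\big(\theta(\zeta)\big)=\theta'(\zeta)\big(\Delta\zeta-C_2|\nabla\zeta|^2\big)\le0 .
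\]
Moreover $\theta(d)\ge1$ and $0\le\theta(\tau)\le C(\tau-\tau_j)$. The function $P=|g|^2\varrho^{\pm1}e^{-L\theta(\zeta)}$ has a subharmonic logarithm, so it is subharmonic. Step 1 applies with $J=e^{-L\theta}I$ and gives
\[
I(\tau)\le e^{L\theta(\tau)}\big(I(\tau_j)+C(\tau-\tau_j)M\big)\le I(\tau_j)+\big(e^{L\theta(\tau)}(1+C(\tau-\tau_j))-1\big)M.\qedhere
\]
\end{proof}

Combining this with Lemma \ref{lem.1D}, we obtain the form used below.

\begin{corollary}\label{cor.three}
If in addition $L\ell$ is small enough, then
\begin{gather}
I(\tau)\le I(\tau_j)+CL\ell M\qquad\text{for }\tau_j\le\tau\le0,\label{eq.near}\\
\frac1{Z_j}\int_{\tau_j}^de^{-2V_j/h}I(\tau)\dd\tau\le I(\tau_j)+CL\ell M.\label{eq.layer}
\end{gather}
\end{corollary}

\section{Upper bound and consequences}\label{sec.up}

\begin{proof}[Proof of Proposition \ref{prop.key}(1)]
Let $F\in\cA(U)$, and set
\[
I_j(\tau)=\int_{\Gamma_j(\tau)}|F|^2\varrho\,w_h\dd s,\qquad M=\|F\|^2_{\partial U}=\sum_jI_j(\tau_j).
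\]
Cauchy's formula and \eqref{eq.size} give $I_j(d)\le Ce^{L_0}M$. So Corollary \ref{cor.three} applies with $L=CL_0$. By \eqref{eq.near},
\begin{equation}\label{eq.Fnear}
\|F\|^2_{\partial D}\le(1+C\eps)M,\qquad\|F\|^2_{L^2(U\setminus D)}\le Ch^{-3/2}M .
\end{equation}
Since $\cA(U)$ is dense in $\Hd(U)$, the first inequality and the max-min principle yield $\sigma_k(U)\le(1+C\eps)\sigma_k(D)$.

Define a Lipschitz function $\chi$ by $\chi=1$ on $D^\circ$ and
\[
\chi=\widetilde Z_j^{-1}\int_{\tau_j}^\zeta e^{-2V_j/h}\dd\tau\quad\text{on }\cC_j .
\]
It vanishes on $\partial U$. Thus $u=\Theta\varrho^{1/2}e^{\tW/h}\chi F$, extended by zero, belongs to $H_0^1(\Omega)$, and $\|u\|\ge\|R_UF\|$. By \eqref{eq.gauge},
\[
\|\Pi_Au\|\le h\big\|\varrho^{1/2}e^{\tW/h}F\,\nabla\chi\big\|+\big\|\cE\varrho^{1/2}e^{\tW/h}\chi F\big\|_{L^2(U\setminus D)} .
\]
By the coarea formula, \eqref{eq.wh} and \eqref{eq.layer}, the square of the first term is
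\[
\sum_j\frac{Z_j}{\widetilde Z_j^2}\int_{\tau_j}^de^{-2V_j/h}I_j(\tau)\dd\tau\le(1+C\eps)M .
\]
On $U\setminus D$, the Gaussian tail bound gives $\chi\le Ce^{-\zeta^2/h}=Ce^{-2\tW/h}$. By \eqref{eq.Fnear}, the second term is therefore $O(h^\infty)\sqrt M$.

We have shown that
\[
\frac{\|\Pi_Au\|^2}{\|u\|^2}\le(1+C\eps)\frac{\|F\|_{\partial U}^2}{\|R_UF\|^2}.
\]
The map $F\mapsto u$ is linear and injective, so the min-max principle gives the bound on $\lambda_k(h)$.
\end{proof}

\section{Proof of Proposition \ref{prop.key}(2)}\label{sec.low}

Write $\sigma=\sigma_k(U)$. Let $(F_m)$ and $(e_m)$ be orthonormal singular vectors, with $R_UF_m=\sigma_m(U)e_m$. To any $f\in L^2(\mu)$ such that
\begin{equation}\label{eq.f}
\|f\|_{L^2(\mu)}=1,\qquad f\perp e_1,\dots,e_{k-1},
\end{equation}
we associate
\[
\nu=\bar f\,\mathbf 1_K\,\varrho\,e^{2W/h},\qquad g_0(\xi)=\frac1\pi\int\frac{\nu(z)}{\xi-z}\dd x .
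\]
Then $g_0\in H^1_{\rm loc}(\CC)$, $\db g_0=\nu$, and $g_0$ is holomorphic outside $K$. By Young's inequality, $\|g_0\|_{L^2(\Omega)}\le C\|\nu\|_{L^2}\le Ce^{S/h}$. Since $\|R_U^*f\|\le\sigma$, we also have
\begin{equation}\label{eq.func}
\Big|\int F\nu\dd x\Big|\le\sigma\|F\|_{\partial U},\qquad F\in\Hd(U).
\end{equation}

\subsection{Growth of the Cauchy transform}
The next lemma bounds $g_0$ by the $k$-th singular value, rather than by the first.

\begin{lemma}\label{lem.growth}
On the collars, $|g_0|\le C^k\sqrt h\,\sigma$.
\end{lemma}

\begin{proof}
Polynomials of degree less than $k$ form a space of dimension $k$. So one of them, $p\neq0$, is orthogonal to $F_1,\dots,F_{k-1}$ in $\Hd(U)$, and we may take it monic. Let $\overline\Omega\subset\{|z|\le R_0\}$ and $\|p\|_*=\max_{|z|\le R_0+2}|p|$. By \eqref{eq.size},
\[
\|p\|_{L^2(\mu)}\le\sigma\|p\|_{\partial U}\le C\sqrt h\,\sigma\|p\|_* .
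\]
Fix $r\in\,]0,1]$, independent of $h$, such that the collars are at distance at least $2r$ from $K$. For $|\xi|\le R_0+1$ with $\dist(\xi,K)\ge r$, write
\[
\pi p(\xi)g_0(\xi)=\int\frac{p(\xi)-p(z)}{\xi-z}\,\nu(z)\dd x+\int\frac{p(z)}{\xi-z}\,\nu(z)\dd x .
\]
The first quotient is a polynomial in $z$. On $\overline\Omega$ it is bounded by $\max_{|z|\le R_0+1}|p'|\le\|p\|_*$, so \eqref{eq.func} controls the first integral. The second integral is at most $r^{-1}\|p\|_{L^2(\mu)}$ in modulus. Hence
\begin{equation}\label{eq.pg}
|p(\xi)g_0(\xi)|\le C\sqrt h\,\sigma\|p\|_* .
\end{equation}

Let $\xi_0$ belong to a collar. For each root $z'$ of $p$, the mean of $\ln|\xi-z'|$ over the circle $|\xi-\xi_0|=r$ is $\ln\max(r,|\xi_0-z'|)$. On the other hand,
\[
\max_{|z|\le R_0+2}|z-z'|\le\Big(1+\frac{2R_0+2}r\Big)\max(r,|\xi_0-z'|).
\]
So the mean of $\ln(\|p\|_*/|p|)$ over this circle is at most $Ck$. As $\ln|g_0|$ is subharmonic, averaging the logarithm of \eqref{eq.pg} proves the lemma.
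\end{proof}

\subsection{The dual problem}

\begin{lemma}\label{lem.dual}
There is $g\in H^1(U)$, smooth on the collars, such that $\db g=\nu$ and
\begin{gather}
\int_U|g|^2\varrho^{-1}e^{-2\tW/h}\dd x\le4h^2(1+C\eps)\sigma^2,\label{eq.dual1}\\
\int_{\partial D}|g|^2(\varrho\,w_h)^{-1}\dd s\le4(1+C\eps)\sigma^2,\qquad\|g\|_{L^2(U\setminus D)}\le C\sigma.\label{eq.dual2}
\end{gather}
\end{lemma}

\begin{proof}
By Stokes' formula, $\oint_{\partial U}Fg_0\dd z=2i\int F\nu\dd x$. By \eqref{eq.func}, this linear form has norm at most $2\sigma$ on $\Hd(U)$.

Under the pairing $\oint_{\partial U}FG\dd z$, the dual of $L^2(\varrho w_h\dd s)$ is isometric to $L^2((\varrho w_h)^{-1}\dd s)$. By \eqref{eq.annih}, the annihilator of $\Hd(U)$ is $\Hd(U)$. The Hahn-Banach theorem shows that the distance from $g_0$ to $\Hd(U)$ in the dual norm is at most $2\sigma$. By density, there is $G\in\cA(U)$ such that $g=g_0-G$ satisfies
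\[
\sum_jI_j(\tau_j)\le M:=4(1+h)\sigma^2,\qquad\text{where }I_j(\tau)=\int_{\Gamma_j(\tau)}|g|^2(\varrho\,w_h)^{-1}\dd s .
\]

By \eqref{eq.size}, $\|g\|_{L^2(\partial U)}\le C\sqrt h\,\sigma$. Lemma \ref{lem.growth} then gives $\|G\|_{L^2(\partial U)}\le C^k\sqrt h\,\sigma$. By Cauchy's formula, $|G|\le C^k\sqrt h\,\sigma$ on $\overline{D^\circ}$. Using Lemma \ref{lem.growth} and \eqref{eq.size} again, we get $I_j(d)\le C^ke^{L_0}M$.

Corollary \ref{cor.three} thus applies with $L=C(k+L_0)$, so that $L\ell=C\eps$. Estimate \eqref{eq.near} gives \eqref{eq.dual2}. By the coarea formula, \eqref{eq.wh} and \eqref{eq.layer}, the collars contribute to \eqref{eq.dual1} the quantity
\[
\sum_j\frac{h^2}{Z_j}\int_{\tau_j}^de^{-2V_j/h}I_j(\tau)\dd\tau\le h^2(1+C\eps)M .
\]
On $D^\circ$ we have $W\ge\kappa$. By \eqref{eq.rough}, and since $kh\le\eps_0$ is small, the contribution of $D^\circ$ is at most
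\[
Ce^{-2\kappa/h}\big(e^{2S/h}+C^k\sigma^2\big)\le Ce^{-\kappa/h}\sigma^2 .
\]
This proves \eqref{eq.dual1}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{prop.key}(2)]
For $f$ as in \eqref{eq.f} and $F\in\cA(D)$, Stokes' formula and \eqref{eq.dual2} give
\[
\Big|\int F\bar f\dd\mu\Big|=\frac12\Big|\oint_{\partial D}Fg\dd z\Big|\le(1+C\eps)\,\sigma\|F\|_{\partial D}.
\]
So $R_D$ is within $(1+C\eps)\sigma$ of an operator of rank at most $k-1$. This gives $\sigma_k(D)\le(1+C\eps)\sigma$.

Now let $u\in H^1_0(\Omega)$, and write $u=\Theta\varrho^{1/2}e^{\tW/h}v$ on $U$. We impose the $k-1$ linear conditions $v|_K\perp e_1,\dots,e_{k-1}$ in $L^2(\mu)$. Note that $\|v\|_{L^2(\mu)}=\|u\|_{L^2(K)}$. We claim that
\begin{equation}\label{eq.onK}
\|u\|_{L^2(K)}\le(1+C\eps)\,\sigma\|\Pi_Au\| .
\end{equation}
We may assume that $v|_K\neq0$. Let $g$ be given by Lemma \ref{lem.dual} for $f=v/\|v\|_{L^2(\mu)}$.

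Choose a smooth cutoff $0\le\psi\le1$, with $|\nabla\psi|\le C/\delta$, equal to $1$ outside the strips $\{-\delta\le\zeta\le-\delta/2\}$ along the free curves and to $0$ on $\{\zeta=-\delta\}$. Then $\psi v\in H^1_0(U)$, and
\[
\|u\|_{L^2(K)}=\int_U\psi v\,\nu\dd x=-\int_Ug\,\db(\psi v)\dd x .
\]
By \eqref{eq.gauge},
\[
-2ih\db(\psi v)=\Theta^{-1}\varrho^{-1/2}e^{-\tW/h}\big(\psi\,\Pi_Au+(\psi\cE-2ih\db\psi)\,u\big).
\]
The function $e^{-\tW/h}(\psi\cE-2ih\db\psi)$ vanishes on $D$. It is $O(h^\infty)$ elsewhere, because $\tW\geq0$ on $U$ and $\tW\ge\delta^2/8$ on the support of $\nabla\psi$. By the Cauchy-Schwarz inequality and Lemma \ref{lem.dual},
\[
2h\|u\|_{L^2(K)}\le2h(1+C\eps)\,\sigma\|\Pi_Au\|+O(h^\infty)\,\sigma\|u\|_{L^2(\Omega\setminus D)} .
\]
Since $W=0$ outside $D$, Lemma \ref{lem.apriori} gives $\|u\|_{L^2(\Omega\setminus D)}\le Ch^{-1}\|\Pi_Au\|$. This proves \eqref{eq.onK}.

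Outside $K$ we have $W<S/2$. Lemma \ref{lem.apriori} and \eqref{eq.rough} give
\[
\|u\|^2_{L^2(\Omega\setminus K)}\le Ch^{-2}e^{S/h}\|\Pi_Au\|^2\le Ch\,\sigma^2\|\Pi_Au\|^2 .
\]
Thus $\|u\|^2\le(1+C\eps)\sigma^2\|\Pi_Au\|^2$ on a subspace of $H^1_0(\Omega)$ of codimension at most $k-1$. The max-min principle gives $\lambda_k(h)\ge(1-C\eps)\sigma^{-2}$.
\end{proof}

\appendix

\section{Graded matrices}

\begin{lemma}\label{lem.graded}
Let $X$ be block upper triangular and $Y$ block lower triangular, with $N\times N$ diagonal blocks $X_m$ and $Y_m$, $0\le m\le q$. Suppose that $X^{\pm1}$ and $Y^{\pm1}$ are bounded independently of $h$, and let $\Delta_h=\bigoplus_mh^{m/2}\mathrm{Id}$. Then, up to factors $1+O(\sqrt h)$, the singular values of $X\Delta_hY$ are those of $\bigoplus_mh^{m/2}X_mY_m$.
\end{lemma}

\begin{proof}
Let $X^0$ and $Y^0$ be the block diagonal parts. Triangularity gives
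\[
\Delta_h^{-1}X\Delta_h=X^0+O(\sqrt h),\qquad \Delta_hX^0Y\Delta_h^{-1}=X^0Y^0+O(\sqrt h).
\]
Hence
\[
X\Delta_hY=\Delta_hX^0Y\,(1+O(\sqrt h))=(1+O(\sqrt h))\,X^0Y^0\Delta_h\,(1+O(\sqrt h)).\qedhere
\]
\end{proof}

\section{The prefactor of the ground state energy}

The extremal problem below is of the type studied by Szeg\H o and, with several boundary curves, by Widom \cite{Wi}. We include the short argument.

\begin{proposition}\label{prop.AB}
In Theorem \ref{thm.explicit}{\rm(ii)}, suppose that $N=1$, and let $\mathsf p$ be the Poisson kernel of $D$ at $z_1$. Then
\[
\alpha_1(\gamma)\ge\frac{\sqrt{\det H_1}}\pi\,\exp\int_{\partial D}\mathsf p\,\ln\frac w{\mathsf p}\dd s ,
\]
with equality for exactly one $\gamma\in\RR^n/\ZZ^n$. In particular, equality holds if $n=0$, and $\alpha_1$ is not constant if $n\ge1$.
\end{proposition}

\begin{proof}
We have $b_{0,1}=\pi/\sqrt{\det H_1}$, and the infimum defining $\alpha_1$ is attained. Let $\Phi$ be harmonic in $D$ with boundary values $\ln(w/\mathsf p)$, and let $P=|F|^2\varrho_\gamma e^\Phi$. Locally $P=|\widetilde F|^2$ with $\widetilde F$ holomorphic, so $\Delta P=4|\widetilde F'|^2$. If $\mathcal G>0$ is the Green function with pole $z_1$, then
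\[
\cN_\gamma(F)^2=\int_{\partial D}P\,\mathsf p\dd s\ge P(z_1)+\int_D\mathcal G\,\Delta P\dd x .
\]
Indeed, this is an identity on $\cA(D)$, and the inequality extends to $\Hd(D)$ by Fatou's lemma. Since $\Phi(z_1)=\int_{\partial D}\mathsf p\ln(w/\mathsf p)\dd s$, the stated bound follows.

Equality holds if and only if $P$ is a positive constant for some $F$. This means that $\sum_j\gamma_j\ln|z-a_j|+\Phi/2$ is equal to $-\ln|F|$ for a single-valued holomorphic $F$. Equivalently, $\gamma_j+\frac1{4\pi}\oint_{\Gamma_j}\nabla^\perp\Phi\cdot\mathrm dx\in\ZZ$ for all $j$, which determines $\gamma$ modulo $\ZZ^n$.
\end{proof}

\end{document}
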